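# The number of lattice Delaunay polytopes of each rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutour counted the six-dimensional lattice Delaunay polytopes by rank. We determine the growth of this table with the dimension. For large $n$, every rank other than that of the simplex is taken by $\exp(\Theta(n^2\log n))$ affine types. In particular this holds for perfect Delaunay polytopes. For small corank we also find the leading constant. Finally, we show that all seven-dimensional Delaunay polytopes are basic.

## 1. Introduction

Lattices may be translated. A *quadratic* is a real polynomial of degree at most two. It is *definite* if its degree-two part is positive definite. For a quadratic $f\ge0$ on a lattice $L\subset\mathbb R^n$, put $Z(f)=\{x\in L:f(x)=0\}$.

If $f$ is definite and $P=Z(f)$ affinely spans $\mathbb R^n$, we call $P$ a *Delaunay set*. These are exactly the vertex sets of Delaunay polytopes. Let $I(P)$ be the space of quadratics vanishing on $P$, and let $N_n=n(n+1)/2$. The *rank* of $P$ is $r=\dim I(P)\in[1,N_n]$, and its *corank* is $N_n-r$. Polytopes of rank 1 are called *perfect* (or extreme), and those of corank 1 *repartitioning*. Only the simplex has corank 0.

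Let $D(n,r)$ be the number of affine types of dimension $n$ and rank $r$, and let $D(n)=\sum_rD(n,r)$. In [1] these are called combinatorial types.

### Previous results

Dutour [1] computed all $D(6,r)$ and found $D(6)=6241$. In dimension seven, $D(7,1)=2$ by Dutour Sikirić [2], and $D(7,27)=67$ by Deza and Dutour Sikirić [3].

For general $n$, explicit series of perfect Delaunay polytopes are known [4, 5], but I know of no superpolynomial lower bound for $D(n,1)$. Let $\mathrm{mv}(n)$ be the largest relative volume of a Delaunay simplex. Lovász proved $\mathrm{mv}(n)\le 2^nn!/\binom{2n}n$ (see [6]), and a routine count based on such volume bounds gives $D(n)\le\exp(O(n^3\log n))$. Santos, Schürmann and Vallentin [7] showed that the limit points of $\log\mathrm{mv}(n)/(n\log n)$ lie in $[1/4,1]$ and that one is at least $1/2$. They left open whether the limit exists.

For the different problem of counting perfect quadratic *forms*, the order $\exp(\Theta(n^2\log n))$ is due to van Woerden [8] and Moshchevitin [9].

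### New results

Throughout, $c,C>0$ denote absolute constants that may change from line to line.

**Theorem 1.** For all sufficiently large $n$ and every $1\le r<N_n$, with $\kappa=N_n-r$,
$$\tfrac12n^2\log n-Cn^2\le\log D(n,r)\le\min\left\{\tfrac54n^2\log n,\ \tfrac12n^2\log n+Cn\kappa\right\}+Cn^2 .$$
Thus $\log D(n,r)=\Theta(n^2\log n)$ uniformly in $r$. If $\kappa=o(n\log n)$, then $\log D(n,r)\sim\frac12n^2\log n$.

The constant $\frac12$ does not hold for all ranks.

**Theorem 2.** $\left(\frac34-o(1)\right)n^2\log n\le\log D(n)\le\frac54n^2\log n+Cn^2$.

The classification in [1] rests on the hypermetric cone $HYP_{n+1}$. It is defined by the inequalities $\sum_{i<j}b_ib_jd_{ij}\le0$ for $b\in\mathbb Z^{n+1}$ with $\sum b_i=1$.

**Corollary 3.** For large $n$, the cone $HYP_{n+1}$ has $\exp(\frac12n^2\log n+O(n^2))$ facets and $\exp(\Theta(n^2\log n))$ extreme rays. Both $\mathrm{mv}(n)$ and the largest $|b_i|$ in a facet-defining vector lie between $(cn)^{n/2}$ and $(Cn)^{n/2}$. In particular, the limit in [7] exists and equals $1/2$.

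A Delaunay set is *basic* if $n+1$ of its points generate all the others by integer affine combinations. Dutour [1] proved that this always holds in dimension 6. It can fail in dimension 12 [10].

**Theorem 4.** Every seven-dimensional Delaunay polytope is basic.

Theorem 4 uses the computer classification of simplices in [2]. The other results use no computation. We do not determine $D(7)$ or the leading constant of $\log D(n)$.

The upper bounds adapt van Woerden's idea of counting by volume [8]. The lower bound in Theorem 1 starts from Minkowski–Hlawka averaging over prime-index superlattices of $A_n$, as does [9]. In [9] perfection is inherited from $A_n$. Here we start with a simplex, so we must deform it to the required rank, control the loss of dimension, and then restore the dimension.

## 2. Preliminaries

A Delaunay set remains Delaunay in the lattice it affinely generates. Hence affine types correspond to $AGL_n(\mathbb Z)$-classes of Delaunay sets generating $\mathbb Z^n$.

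Two points of a Delaunay set cannot have a lattice midpoint, so $|P|\le2^n$. Consequently $P$ has at most $2^{n(n+1)}$ nonempty *sections*, meaning intersections with affine subspaces. We use three more elementary facts.

**(F1) Perturbation.** Let $f\ge0$ on $L$ be definite, and let the quadratic $e$ be nonnegative on $Z(f)$. For small $\varepsilon>0$, the quadratic $f+\varepsilon e$ is definite and nonnegative on $L$, with zero set $Z(f)\cap\{e=0\}$. Indeed, $e/f$ is bounded on $L\setminus Z(f)$.

**(F2) Small corank.** Coranks 0 and 1 correspond exactly to $|P|=n+1$ and $|P|=n+2$. To see this, take barycentric coordinates for a simplex $S\subset P$. The products $x_ix_j$, $i<j$, form a basis of $I(S)$. No three points of $P$ are collinear, so each $x\in P\setminus S$ has at least three nonzero coordinates. Therefore $(x_ix_j)_{i<j}$ is nonzero, and the line it spans determines $x$.

**(F3) Pyramids.** Let $0\in P=Z(f)\subset\mathbb Z^n$, and let $\lambda$ be the linear part of $f$. For large $M$, the quadratic $f(x)-t\lambda(x)+Mt(t-1)$ is definite and nonnegative on $\mathbb Z^{n+1}$. Its zero set is $(P\times\{0\})\cup\{(0,1)\}$. This pyramid has the same corank as $P$.

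Call a nonzero quadratic $f$ *admissible* if $f\ge0$ on $L$ and $Z(f)$ affinely spans. The next lemma goes back to Erdahl [11].

**Lemma 5.** An admissible $f$ has the form $\bar f\circ\pi$, where $\pi$ is affine, $\pi(L)=\mathbb Z^k$, $k\ge1$, and $\bar f$ is definite. The *quotient* $P=Z(\bar f)$ is a Delaunay set, and $I(Z(f))=I(P)\circ\pi$.

*Proof.* Every point of space is within bounded distance of $L$. Hence the degree-two part of $f$ is positive semidefinite, and $f$ is invariant under its kernel $W$.

By Kronecker's theorem, the closure of $L+W$ is invariant under a subspace $W'\supseteq W$ spanned by lattice vectors. Each $v\in Z(f)$ therefore minimizes $f$ on $v+W'$. For $w\in W'$, the affine function $\partial_wf$ vanishes on $Z(f)$, hence identically. So $W'=W$, and we take $\pi$ to be the quotient by $W$.

Any $e\in I(Z(f))$ vanishes on $Z(f)+W$. The same argument gives $\partial_we=0$ for $w\in W$. ∎

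**Lemma 6.** Let $f$ be admissible, $V=I(Z(f))$ and $K=\{e\in V:e\ge0\text{ on }L\}$. Then $f$ is interior to $K$ in $V$. If $\dim V\ge2$, almost every line through $f$ in $V$ meets $\partial K$, and does so only at admissible $f'$ with $\dim I(Z(f'))=\dim V-1$.

*Proof.* The first claim is (F1) applied in the quotient. It also shows that each $f'\in\partial K$ has $Z(f')\supsetneq Z(f)$. Hence $I(Z(f'))$ is a subspace of $V$ not containing $f$.

There are only countably many subspaces $I(Z')$ with $Z'\subset L$, since each is defined by finitely many points. Almost every line through $f$ misses all those that have codimension at least two in $V$ and do not contain $f$. The line meets $\partial K$ because $K$ is closed and contains no line. ∎

## 3. Upper bounds

Write $\mu$ for the covering radius. A Euclidean lattice is *stable* if its determinant is 1 and all its sublattices have determinant at least 1. We use the following known results.

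* **Canonical filtration** (see [12, §2]). Every Euclidean lattice has a filtration $0=L_0\subset\dots\subset L_s=L$ by primitive sublattices such that the orthogonally projected quotient $L_i/L_{i-1}$ is $t_i$ times a stable lattice, with $t_1<\dots<t_s$.
* **Covering radius.** A stable lattice of rank $d$ has $\mu\le C\sqrt d$. Regev and Stephens-Davidowitz [12, Theorem 6.7] derive this from the slicing conjecture, which was proved by Klartag and Lehec [13].
* **Minkowski–Siegel formula** [14]. A fundamental domain for right multiplication by $GL_k(\mathbb Z)$ on the real matrices with $0<|\det B|\le1$ has Lebesgue measure $\zeta(2)\cdots\zeta(k)/k\le C$.

**Lemma 7.** There is $R=C\sqrt k$ with the following property. For every Delaunay set $P\subset\mathbb Z^k$, some matrix $A$ with $|\det A|=1$ satisfies $\mu(A\mathbb Z^k)\le R$ and $\operatorname{diam}(AP)\le2R$.

*Proof.* Realize $P$ on an empty sphere of a Euclidean lattice $L$, and take the canonical filtration. Let $E_i$ be the orthogonal complement of $L_{i-1}$ in the span of $L_i$, and let $d_i=\dim E_i$.

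Let $x=\sum x_i$, with $x_i\in E_i$, lie in the Voronoi cell of $L$. Then $x_1+\dots+x_i$ lies in the Voronoi cell of $L_i$. Thus, for each $i$,
$$\sum_{j\le i}|x_j|^2\le\mu(L_i)^2\le\sum_{j\le i}\mu(L_j/L_{j-1})^2\le C\sum_{j\le i}d_jt_j^2 .$$
Summation by parts with the decreasing weights $t_j^{-2}$ gives $\sum_j|x_j|^2/t_j^2\le Ck$.

Scale each $E_j$ by $1/t_j$. This takes $L$ to a lattice of determinant 1, and takes the Voronoi cell into the ball of radius $R$. The cell tiles space and contains a translate of $P$, which gives both claims. ∎

**Proposition 8.**

(a) Up to $AGL_k(\mathbb Z)$, there are at most $k^{k^2/2}e^{Cks}$ affinely spanning $s$-tuples that lie in some Delaunay set of $\mathbb Z^k$.

(b) $D(k)\le k^{5k^2/4}e^{Ck^2}$.

*Proof.* Let $\mathcal B$ be the set of matrices with $2^{-k}\le|\det B|\le2^k$ and $\mu(B\mathbb Z^k)\le2R$. It has a $GL_k(\mathbb Z)$-fundamental domain $\mathcal F$ of measure at most $e^{Ck^2}$. For $B\in\mathcal B$ put
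$$X(B)=\{x\in\mathbb Z^k:|Bx|\le8R\}.$$
Packing Voronoi cells into the ball of radius $10R$ gives $|X(B)|\le e^{Ck}$.

Let $U=\{\mathrm{Id}+E:\|E\|_{\rm op}\le1/2\}$. A matrix with independent uniform entries in $[-c/\sqrt k,c/\sqrt k]$ has norm at most $1/2$ with probability at least $1/2$. So $\operatorname{vol}U\ge k^{-k^2/2}e^{-Ck^2}$.

Suppose $0\in P$, and let $A$ be given by Lemma 7. Every $B\in UA$ lies in $\mathcal B$ and satisfies $P\subset X(B)$. Hence, for any tuple or subset $\tau$ of $P$,
$$\operatorname{vol}U=\int_{\mathcal F}\#\{\gamma:B\gamma\in UA\}\,dB\le\int_{\mathcal F}\#\{\gamma:\gamma\tau\subset X(B)\}\,dB,\tag{1}$$
where $\gamma$ runs over $GL_k(\mathbb Z)$.

(a) Sum (1) over representatives $\tau$ with first entry 0. The tuples $\gamma\tau$ are all distinct, so the summed integrand is at most $|X(B)|^s$. Since $s>k$, this gives (a).

(b) Sum (1) over representatives $\tau=P\ni0$. Each has at most $2^{k^2}$ linear automorphisms. So it suffices to show that $X(B)$ contains at most $k^{3k^2/4}e^{Ck^2}$ Delaunay sets.

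Distinct Delaunay sets in $X(B)$ give distinct faces of the lattice polytope
$$\Pi=\operatorname{conv}\{(x,xx^T):x\in X(B)\}\subset\mathbb R^d,\qquad d=k+N_k.$$
There are independent $b_1,\dots,b_k\in\mathbb Z^k$ with $|Bb_i|\le4R$, given by facets of the Voronoi cell. No nonzero quadratic vanishes at all of $0$, $b_i$ and $b_i+b_j$ ($i\le j$). So $\Pi$ is full-dimensional. A triangulation using its vertices has at most $d!\operatorname{vol}\Pi$ maximal simplices. Hence $\Pi$ has at most $2^{d+1}d!\operatorname{vol}\Pi$ faces.

By the multivariate gamma integral, $\{Y\succeq0:\operatorname{tr}Y\le T\}$ has volume $T^{N_k}\Gamma_k/N_k!$, where
$$\Gamma_k=\pi^{k(k-1)/4}\prod_{i=1}^k\Gamma\left(\tfrac{i+1}2\right)\le k^{k^2/4}e^{Ck^2}.$$
The map $(x,Y)\mapsto(Bx,BYB^T)$ multiplies volumes by $|\det B|^{k+2}$. It sends $\Pi$ into the product of the ball of radius $8R$ and the set above with $T=64R^2$. Therefore
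$$d!\operatorname{vol}\Pi\le e^{Ck^2}R^{2N_k}\Gamma_k\le k^{3k^2/4}e^{Ck^2}.\qquad∎$$

For a Delaunay set $P\subset\mathbb Z^n$ of corank $\kappa$, the evaluation functionals at its points span a space of dimension $n+1+\kappa$. So some affinely spanning tuple of $n+1+\kappa$ points determines $I(P)$, and hence $P$. Proposition 8 now gives all the upper bounds in Theorems 1 and 2.

## 4. Raising the dimension without changing the rank

We need auxiliary polytopes from Dutour's series [4], and we verify the properties used. For $j=7$ the polytope is Gosset's $3_{21}$.

Write a definite quadratic as $|x-o|^2-\rho^2$ in the Euclidean structure it defines. A *facet function* of its Delaunay set is an affine function with unit gradient that vanishes on a facet and is nonnegative on the set.

**Lemma 9.** For every odd $j\ge7$ there is a perfect Delaunay set $G=Z(g)$ in a lattice contained in $\mathbb Q^j$, with centre $o'$, a facet function $l'$ and a lattice point $y^*$ such that
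$$l'(y^*)<0,\qquad g(y^*)+4\,l'(o')\,l'(y^*)<0 .$$

*Proof.* Let $d=j-1$, let $u=(\frac12,\dots,\frac12)\in\mathbb R^d$, and let $\mathsf D_d$ be the integer vectors with even sum. Take the lattice of points $(y,t)$, $t\in\mathbb Z$, with $y\in u+\mathsf D_d$ for even $t$ and $y\in e_1+\mathsf D_d$ for odd $t$. The quadratic
$$g=|y|^2+(d/4-1)t^2-d/4$$
is nonnegative on it and has centre $o'=0$. Its zeros are a half-cube at $t=0$ and the points $(\pm e_i,\pm1)$.

On the half-cube, the functions $1$, $y_a$ and $y_ay_b$ ($a<b$) are proportional to distinct characters of the group of even sign changes, because $d\ge5$. So every element of $I(G)$ has the form
$$\sum a_i(y_i^2-\tfrac14)+t\sum b_iy_i+\alpha t+\beta t^2.$$
Vanishing at $(\pm e_i,\pm1)$ forces it to be a multiple of $g$. Thus $G$ is perfect.

The function $\lambda=d/2-(d/2-1)t-\sum y_i$ is nonnegative on $G$. It vanishes at the $j$ affinely independent points $(u,0)$ and $(e_i,1)$. Its gradient has squared norm
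$$\sigma^2=d+\frac{(d-2)^2}{d-4}<\frac{2d(d-2)}{d-4}.$$
Take $l'=\lambda/\sigma$ and $y^*=(u,2)$. Then $\lambda(y^*)=2-d<0$, and
$$g(y^*)+4l'(0)l'(y^*)=d-4-2d(d-2)/\sigma^2<0.\qquad∎$$

**Proposition 10.** For every $j\ge13$, every Delaunay set $P\subset\mathbb Z^k$ is a section of a Delaunay set of dimension $k+j$ and of the same rank.

*Proof.* It suffices to treat odd $j\ge7$, since for even $j\ge14$ we can apply that case twice.

By (F1), choose a definite $f\ge0$ on $\mathbb Z^k$ with $Z(f)=P$ that lies in no proper rational subspace of $I(P)$. Let $o$ be its centre. There are a facet function $l$ and a point $v^*\in P$ with
$$l(v^*)\ge2l(o).$$
Otherwise $2o-\operatorname{conv}P$ would lie in the interior of $\operatorname{conv}P$, which has the same volume.

Take the data of Lemma 9. Let $F\subset P$ and $F'\subset G$ be the zero sets of $l$ and $l'$, and fix $v\in F$ and $w\in F'$. On the product lattice consider
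$$h_{b,\gamma}(x,y)=f(x)+b\,g(y)+2\gamma\,l(x)\,l'(y).$$
All these quadratics vanish on the affinely spanning set $Z_0=(P\times F')\cup(F\times G)$.

Let $K$ be the closed convex set of pairs $(b,\gamma)$ for which $h_{b,\gamma}\ge0$ on the lattice. Positive semidefiniteness gives $b\ge\gamma^2$ on $K$. So $K$ contains no line, and its recession directions have $\gamma=0$. By (F1) applied to $f+g$, it contains a point with $\gamma>0$. It therefore has an extreme point $(b,\gamma)$ with $\gamma>0$. Put $h=h_{b,\gamma}$.

*The quadratic $h$ is definite.* Suppose not. Then $b=\gamma^2$, and by Lemma 5, $h$ is constant along $(\gamma\nabla l,-\nabla l')$. Differentiating in this direction at $(v,w)$ gives $l(o)=\gamma l'(o')$. Hence
$$h(v^*,y^*)=\gamma^2g(y^*)+2\gamma\,l(v^*)l'(y^*)\le\gamma^2\big(g(y^*)+4l'(o')l'(y^*)\big)<0,$$
a contradiction. So $Z(h)$ is a Delaunay set of dimension $k+j$, and its section $y=w$ is $P$.

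*The rank is unchanged.* Consider the restriction map $I(Z(h))\to I(P)$ given by $y=w$. Its image is a rational subspace containing $f$, so the map is onto.

Let $e$ be in the kernel. Since $G$ is perfect, $e(v,\cdot)=\beta g$ for some $\beta$. Then $e-\beta g$ is a bilinear form in $(x-v,y-w)$ that vanishes on $Z_0$, so it is a multiple of $ll'$. By (F1), both $h\pm\varepsilon e$ are nonnegative on the lattice for small $\varepsilon$. Extremality of $(b,\gamma)$ forces $e=0$. ∎

## 5. The lower bound in Theorem 1

Let $m$ be large. In the hyperplane $\sum x_i=1$ of $\mathbb R^{m+1}$, let $\Lambda$ be the lattice of integer points. Its translation lattice is the root lattice $A_m$. The quadratic $f_0=\sum x_i^2-1$ is nonnegative on $\Lambda$, with zero set $S=\{e_0,\dots,e_m\}$.

Let $\beta_m$ be the volume of the unit $m$-ball. Choose a prime $p$ with $1/8\le p\,2^m\beta_m\le1/4$. Then
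$$\log p=\tfrac m2\log m+O(m).\tag{2}$$
Choose a uniformly random line $\mathbb F_pa$ in $A_m/pA_m$, and put $L=\Lambda+\mathbb Z\,a/p$.

**Step 1: the simplex usually remains Delaunay.** The ball $\{f_0\le0\}$ has radius less than 1. The lattice $A_m/p$ has covering radius at most 1 and covolume at least $p^{-m}$. So the ball contains at most $2^m\beta_mp^m$ points of $\Lambda+A_m/p$. Each such point outside $\Lambda$ lies in $L$ with probability at most $p^{1-m}$. Thus, with probability at least $3/4$, we have $f_0>0$ on $L\setminus S$.

**Step 2: quotients usually have almost full dimension.** Consider an affinely spanning $(m+1)$-tuple $\tau$ in a Delaunay set of $\mathbb Z^k$, where $1\le k\le m$. Let $\pi_\tau$ be the affine map sending $(e_0,\dots,e_m)$ to $\tau$. We claim that
$$\Pr[\pi_\tau(L)=\mathbb Z^k]\le p^{-\max(1,k-1)}.\tag{3}$$

If this event can occur, the linear part of $\pi_\tau$ maps $A_m$ onto a subgroup of index 1 or $p$ in $\mathbb Z^k$. Its reduction modulo $p$ then has rank at least $k-1$. For $k=1$ the rank is 1, since $\tau$ contains two consecutive integers. The event requires $a$ to lie in the kernel of this reduction. This proves (3).

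The event depends only on the $AGL_k(\mathbb Z)$-class of $\tau$. Let $q_k$ be the probability that it occurs for some $\tau$ in dimension $k$. Proposition 8(a), (2) and (3) give $q_1\le e^{Cm}/p=o(1)$ and, for $k\ge2$,
$$q_k\le\exp\left(-\tfrac12\big(k(m-k)-m\big)\log m+Ckm\right).$$
Put $\Delta=C_1m/\log m$. For large $m$ and $2\le k\le m-\Delta$, we have $k(m-k)-m\ge k\Delta/2$. (Treat $k\le m/4$ and $k>m/4$ separately.) If $C_1$ is a large enough constant, then $q_k\le e^{-km}$ in this range.

Hence at least half of the lattices $L$ are *good*, meaning that:

* $f_0>0$ on $L\setminus S$;
* every admissible quadratic on $L$ vanishing on $S$ has a quotient of dimension greater than $m-\Delta$.

**Step 3: a chain through all ranks.** Let $L$ be good. Some coordinate $x_i$ takes a value in $(0,1)$ on $L$. For small $\varepsilon>0$, the quadratic
$$g=x_i(x_i-1)+\varepsilon f_0\in I(S)$$
is definite, positive on $\Lambda\setminus S$, and negative somewhere on $L$. These properties survive a small generic perturbation of $g$ in $I(S)$.

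By Lemma 6, the segment from $f_0$ to $g$ then contains an admissible $f_1$ with $\dim I(Z(f_1))=N_m-1$. It is definite and positive on $\Lambda\setminus S$, because both endpoints are. By (F2),
$$Z(f_1)=S\cup\{b\}\quad\text{with }b\in L\setminus\Lambda.\tag{4}$$
Since $p$ is prime, these $m+2$ points generate $L$.

Repeated use of Lemma 6 gives admissible $f_1,\dots,f_{N_m-1}$ with increasing zero sets. The quotient $P_i\subset\mathbb Z^{k_i}$ of $f_i$ has rank $N_m-i$. It contains the image of $Z(f_1)$, so it generates $\mathbb Z^{k_i}$. Moreover
$$m=k_1\ge k_2\ge\dots>m-\Delta.$$
The corank $N_{k_i}-N_m+i$ starts at 1, rises by at most 1 at each step, and ends above $m^2/4$. So it takes every integer value in $[1,m^2/4]$.

**Step 4: counting.** Select one $P_i$ for each good $L$, by any rule. Fix an affine type, represented by a set $P$ generating $\mathbb Z^k$, with $k>m-\Delta$. If this type is selected for $L$, then $\pi_\tau(L)=\mathbb Z^k$ for one of the at most $2^{m(m+1)}$ spanning tuples $\tau$ in $P$. By (3), the number of selected types is at least
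$$\tfrac12\,2^{-m(m+1)}p^{\,m-\Delta-1}\ge\exp\left(\tfrac12m^2\log m-Cm^2\right).\tag{5}$$

**Step 5: dimension exactly $n$.** Put $m=n-13$.

* If $r<N_m$, select the $P_i$ of rank $r$ and apply Proposition 10.
* If $r\ge N_m$, then $1\le\kappa\le13n\le m^2/4$. Select a $P_i$ of corank $\kappa$ and take iterated pyramids.

In both cases every selected type is a section of a Delaunay set of dimension $n$ and rank $r$. Such a set has at most $2^{n(n+1)}$ sections. Dividing (5) by this number completes the proof of Theorem 1. ∎

## 6. The lower bound in Theorem 2

Call a nonempty set $T\subset\mathbb Z^a$ *free* if $T=Z(f)$ for a definite $f\ge0$ on $\mathbb Z^a$, and every real function on $T$ is the restriction of a quadratic. A free set is a Delaunay set in its affine hull.

Any nonempty set of pairs $(e_u,e_{u'})$ of unit vectors is free. Indeed, the products $x_uy_{u'}$ give all functions on it. To obtain $f$, apply (F1) to the unit cube, taking $e$ to be $(\sum x_u-1)^2+(\sum y_{u'}-1)^2$ plus the products $x_uy_{u'}$ of the omitted pairs.

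**Lemma 11.** If $T$ is free and $\varphi$ is affine, then $\{(v,\lfloor\varphi(v)\rfloor):v\in T\}$ is free.

*Proof.* For small $\eta>0$ put $\varphi'=\varphi-\frac12+\eta$. Then $\lfloor\varphi(v)\rfloor$ is the unique integer nearest to $\varphi'(v)$ for every $v\in T$. Let the quadratic $q$ equal $(\lfloor\varphi\rfloor-\varphi')^2$ on $T$. For large $M$, the quadratic $Mf-q$ is definite and positive at lattice points outside $T$. So $Mf(x)-q(x)+(z-\varphi'(x))^2$ is definite, nonnegative on $\mathbb Z^{a+1}$, and has the required zero set. ∎

Regard the coordinates as functions on an abstract set $T$. Lemma 11 lets us adjoin the floor of any real linear combination of them. In particular we can adjoin the product $\lfloor(g+g')/2\rfloor$ of two $0/1$-valued combinations.

**The construction.** Fix a small $\varepsilon>0$. Implied constants in this section may depend on it. Choose
$$k=2^{2\ell}\in[\varepsilon n,4\varepsilon n),\qquad t=\lfloor n/k\rfloor-1,$$
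and a perfect square $J\sim n/\log n$. Let $T=T_1\sqcup T_2$, where
$$T_1=[t]\times\{0,1\}^{2\ell}\times[J],\qquad T_2=[\lceil\sqrt n\rceil]^2.$$
For $(i,s,y)\in T_1$, split $s=(s',s'')$ into halves and write $y=(y',y'')\in[\sqrt J]^2$. Encode this point by the pair of unit vectors indexed by $(i,s',y')$ and $(s'',y'')$. Encode $T_2$ by pairs of unit vectors with new indices. This realizes $T$ as a free set with $o(n)$ coordinates.

Call the points of $T_1$ with first entry $i$ *piece $i$*. Let $\chi_i$ be its indicator function, and let $\chi_{i,y}$ be the indicator of the points with given $i$ and $y$. By adjoining $o(n)$ products, we make all $\chi_{i,y}$ and all $\chi_is_\nu$ into coordinates, where $s_\nu$ is a bit of $s$.

Assign distinct points $w_{i,\sigma}\in T_2$ to the pairs $(i,\sigma)\in[t]\times\{0,1\}^{2\ell}$. Let $\omega_{i,\sigma}$ be half the sum of the two coordinates that equal 1 at $w_{i,\sigma}$. In order of increasing $i$, adjoin
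$$z_{i,\sigma}=\Big\lfloor\omega_{i,\sigma}+\tfrac12\chi_i\,\sigma\cdot s+\sum_{h<i}\Big(\sum_y\psi_{h,y}\chi_{h,y}+\sum_\tau c_{h,\tau}z_{h,\tau}\Big)\Big\rfloor .$$
The parameters $\psi_{h,y}\in[0,1)$ and $c_{h,\tau}\in[0,\frac12)$ are chosen afresh for each $(i,\sigma)$. In total there are $tk+o(n)\le n$ coordinates. Induction on $i$ shows that:

* on $T_2$, the function $z_{i,\sigma}$ is the indicator of $w_{i,\sigma}$;
* it vanishes on the pieces after $i$;
* on piece $i$ it equals $H_{s,\sigma}:=\lfloor\sigma\cdot s/2\rfloor$;
* all its values are bounded by $n^{O(1)}$.

**Many choices.** Put $\delta=(\log n)^3/n$. Since $\lfloor a/2\rfloor=a/2-1/4+(-1)^a/4$ for integers $a$, the matrix $H$ is one quarter of a Hadamard matrix plus a matrix of rank at most $2\ell+1$. So at least $k'=k-2\ell-1$ of its singular values are at least $\sqrt k/4$. By Cauchy–Binet, some $k'\times k'$ minor has absolute value at least $2^{-k}(\sqrt k/4)^{k'}$.

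Map $[0,\frac12)^{k'}$ by this submatrix, and take a maximal subset of the image with pairwise sup-distances greater than $\delta$. Comparing volumes gives a set $\mathcal C\subset[0,\frac12)^k$ with
$$|\mathcal C|\ge2^{-k}\big(\sqrt k/(16\delta)\big)^{k'}=n^{(3/2-o(1))k}$$
and $\|Hc-Hc'\|_\infty>\delta$ for distinct $c,c'\in\mathcal C$.

For a given $(i,\sigma)$, choose the parameters in the order $h=i-1,\dots,1$. On piece $h$,
$$z_{i,\sigma}(h,s,y)=\lfloor\theta(s,y)+\psi_{h,y}+(Hc_h)_s\rfloor,$$
where $\theta$ depends only on earlier choices. Fix $\psi_h$ so that, for every $s$, the $J$ numbers $\theta(s,y)+\psi_{h,y}$ meet every arc of length $\delta$ in $\mathbb R/\mathbb Z$. This is possible because a uniformly random $\psi_h$ fails with probability $O(k\delta^{-1}e^{-J\delta/3})=o(1)$.

Distinct $c_h\in\mathcal C$ now give distinct functions on piece $h$. We therefore obtain at least
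$$|\mathcal C|^{kt(t-1)/2}\ge\exp\left(\left(\tfrac34(1-12\varepsilon)^2-o(1)\right)n^2\log n\right)$$
distinct lists $(z_{i,\sigma})$.

**Few lists per type.** The affine type of the final set determines the span $E\subset\mathbb R^T$ of its coordinates and the constants, up to a permutation of $T$. There are $|T|!=e^{O(n^2)}$ permutations.

Fix $E$. Evaluations at the $tk$ points $w_{i,\sigma}$ are independent on $E$, and evaluations at $o(n)$ further points complete them to a basis of $E^*$. Each $z_{i,\sigma}$ is determined by its values at these further points, which are integers bounded by $n^{O(1)}$. So each affine type arises from at most $\exp(o(n^2\log n))$ lists.

Passing to dimension exactly $n$ by pyramids loses a factor of at most $2^{n(n+1)}$. Letting $\varepsilon\to0$ proves Theorem 2. ∎

## 7. Proof of Corollary 3

By Lemma 7 and Hadamard's inequality, every simplex spanned by points of an $n$-dimensional Delaunay set has relative volume at most $(2R)^n=(Cn)^{n/2}$. Step 1 of Section 5, with $m=n$, gives $\mathrm{mv}(n)\ge p\ge(cn)^{n/2}$.

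Now let $\Lambda$ and $S$ be as in Section 5, in dimension $n$. The map $d\mapsto-\sum_{i<j}d_{ij}x_ix_j$ identifies the polyhedral cone $HYP_{n+1}$ (see [6]) with $\{f\in I(S):f\ge0\text{ on }\Lambda\}$. By Lemma 6, the smallest face containing $f\neq0$ spans $I(Z(f))$.

*Extreme rays.* A nonzero face is determined by its quotient $P$, which generates its lattice, and by the image of $(e_0,\dots,e_n)$ in $P$. Proposition 8(b) therefore bounds the number of all faces by $\exp(O(n^2\log n))$.

Conversely, take $m=n-1$ in Section 5 and select rank 1. Each selected set is generated by $n+1$ of its points. Map $S$ onto these points and pull back the defining quadratic. This gives an extreme ray with the selected set as quotient, so (5) gives the lower bound.

*Facets.* By Lemma 5 and (F2), facets correspond to Delaunay sets $S\cup\{b\}\subset\Lambda$, and $b$ is the facet-defining vector. Proposition 8(a) bounds their number. Each $|b_i|$ is the relative volume of a simplex in $S\cup\{b\}$, or zero, so $|b_i|\le(Cn)^{n/2}$.

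For the lower bounds take $m=n-2$ and a set $\{v_1,\dots,v_n\}$ of the form (4). Its primitive integer affine dependence $\alpha=(\alpha_1,\dots,\alpha_n)$ determines its type and has an entry $\pm p$. By (2) and (5), it suffices to show that $b=(1,\alpha_1,\dots,\alpha_n)$ defines a facet.

Put $\alpha_0=0$. Let $v_0$ be the apex of a pyramid over the set, with defining quadratic $f$, and let $\pi(x)=\sum x_iv_i$. The zeros of $f\circ\pi$ on $\Lambda$ are the points $e_i+z\alpha$ with $z\in\mathbb Z$. Define linear functions $\lambda$ and $u$ by
$$\lambda(e_0)=-\tfrac12,\qquad\lambda(e_i)=\frac{\operatorname{sgn}\alpha_i}{\|\alpha\|_1}\quad(i\ge1),\qquad u(e_i)=\lambda(e_i)^2\quad(i\ge0).$$
Then $\lambda(\alpha)=1$ and $u(\alpha)=0$, so $u$ factors through $\pi$. Also
$$(\lambda^2-u)(e_i+z\alpha)=z\,(z+2\lambda(e_i)),$$
and $|2\lambda(e_i)|<1$ for $i\ge1$. For large $M$, the quadratic $Mf\circ\pi+\lambda^2-u$ is therefore definite and nonnegative on $\Lambda$. Its zero set is $S\cup\{e_0+\alpha\}$, as required. ∎

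## 8. Proof of Theorem 4

By [2, Table 1], every Delaunay simplex of $\mathbb Z^7$ is equivalent to $\{0,e_1,\dots,e_6,v\}$, where $v=e_7$ or $v$ is one of

$$\begin{gathered}(1,1,1,1,1,1,2),\quad(0,0,1,1,1,1,2),\\(1,2,2,2,2,2,3),\quad(1,1,1,2,2,2,3),\quad(0,1,1,2,2,2,3),\\(1,1,1,1,1,3,4),\quad(1,1,1,1,2,2,4),\quad(1,1,1,2,2,3,4),\\(1,1,3,3,3,4,5),\quad(1,1,1,1,2,3,5).\end{gathered}$$

The quotient of $\mathbb Z^7$ by the lattice of the simplex is cyclic of order $v_7\le5$. A point of prime order $q$ in this quotient has barycentric coordinates congruent modulo $\mathbb Z^8$ to
$$\tfrac aq\,(v_1,\dots,v_6,\,-1,\,1-v_1-\dots-v_6),\qquad q\nmid a.$$
By inspection, at least 6, 7 or 8 of these coordinates are non-integers, for $q=2$, 3 or 5 respectively.

**Corank 1.** Let a Delaunay set of nine points have primitive affine dependence $\alpha\in\mathbb Z^9$. Work in the lattice it generates. Every function on the set is the restriction of a quadratic. So by (F1), deleting a point with $\alpha_i\ne0$ leaves a Delaunay simplex, and its relative volume is $|\alpha_i|$.

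If a prime $q$ divides this $\alpha_i$, then $q\le5$, and some point of order $q$ has barycentric coordinates congruent to $(-\alpha_j/q)_{j\ne i}$. Hence $q$ divides at most 3, 2 or 1 entries of $\alpha$, for $q=2$, 3 or 5 respectively. Since $3+2+1<9$, some entry is $\pm1$. So the set contains a Delaunay simplex that generates the same lattice.

**The general case.** Let $P$ generate $\mathbb Z^7$, and suppose it is not basic. Every Delaunay simplex $S\subset P$ then has a nontrivial cyclic quotient of prime-power order. So $S$ lies in a unique maximal proper affine sublattice $M(S)$. If $S$ and $S'$ lie in a common Delaunay subset of $P$ of corank 1, the previous case gives $M(S)=M(S')$.

Let $\Pi=\operatorname{conv}\{(v,vv^T):v\in P\}$. By (F1), a face of $\Pi$ with full-dimensional projection to $\mathbb R^7$ corresponds to a Delaunay subset of $P$. Its dimension is 7 plus the corank. For $x$ interior to $\operatorname{conv}P$, let $\Pi_x$ be the fibre of $\Pi$ over $x$. Call a hyperplane spanned by points of $P$ a *wall*.

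Suppose $x$ lies on no wall. The vertices of $\Pi_x$ correspond to the Delaunay simplices $S\subset P$ with $x\in\operatorname{conv}S$. Its edges correspond to Delaunay subsets of corank 1. The graph of a polytope is connected, so all these simplices have the same $M(S)$. Call it $M(x)$.

Suppose $x$ lies on exactly one wall $\{l=0\}$. The fibre $\Pi_x$ meets the relative interior of $\Pi$. So one of its vertices lies outside the proper face defined by the quadratic $l^2$. The smallest face of $\Pi$ containing this vertex has full-dimensional projection, since $x$ lies on no other wall. It thus corresponds to a Delaunay simplex with $x$ in its interior. Hence $M$ takes the same value on both sides of the wall.

It follows that $M(S)$ is the same for all Delaunay simplices $S\subset P$. These simplices cover $\operatorname{conv}P$, so every point of $P$ is a vertex of one of them. Then $P$ lies in a proper sublattice, a contradiction. ∎
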